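\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{A direct proof of the classification of generalized root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz and M\"uhlherr proved a conjecture of Dimitrov and Fioresi: irreducible generalized root systems of rank at least two are equivalent to quotients of root systems. Their argument rests on the computer-assisted classification of finite Weyl groupoids. We derive the theorem from the axioms by studying a cyclic grading of maximal order. The proof is elementary, includes rank two, and uses no earlier classification.
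\end{abstract}

\maketitle

\section{Introduction}

In a classic root system, two roots at an acute angle differ by a root or by zero. Dimitrov and Fioresi \cite{DF23} took this rule, together with its companions for obtuse and right angles, as the definition of a \emph{generalized root system} (Definition \ref{def:GRS}). Further examples arise by projecting a classic root system along a subspace spanned by roots. These \emph{quotients} had been studied by Kostant \cite{Ko07}.

Dimitrov and Fioresi showed that in rank two there are no other irreducible examples up to linear equivalence, and they conjectured the same for all higher ranks. This was confirmed by Cuntz and M\"uhlherr \cite[Theorem 1.1]{CM24}. The purpose of this note is a simpler proof of their theorem (see Subsection \ref{proof:main}).

\begin{Theorem}\label{main}
If $R$ is an irreducible generalized root system of rank at least $2$, then some classic root system has a quotient equivalent to $R$.
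\end{Theorem}

The proof in \cite{CM24}, which is the only earlier one we know, has three ingredients: the rank two classification of \cite{DF23}; the classification of crystallographic arrangements \cite{Cu11}, which depends on the computer enumeration of finite Weyl groupoids \cite{CH15}; and an inspection of the infinite series and of $74$ sporadic arrangements. We use none of them. From the theory of generalized root systems we quote only the elementary facts on bases stated before Lemma \ref{bases}.

Our model is the branch node of the extended Dynkin diagram of $E_6$, $E_7$ or $E_8$. It carries the largest label, $n=3$, $4$ or $6$, and it defines a $\Z/n$-grading. The roots of degree $0$ form a sum of systems of type $A$, and the roots of degree $1$ form a product of simplices. We find the same picture in a generalized root system by maximizing the order $n$ of a cyclic grading. If $n\le2$, we can write down coordinates and obtain the classical series. If $n\ge3$, a few scalar products between roots of small degree show that $n\le 6$ and that $R$ is obtained from $E_6$, $E_7$ or $E_8$ by identifying vertices of simplices.

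Gradings of this kind go back to Borel and de Siebenthal \cite{BdS49}, and Lemma \ref{cosets} is an axiomatic relative of Kostant's irreducibility results \cite[Theorems 1.9 and 2.3]{Ko07}. Both parts of Lemma \ref{sums} are known for quotients \cite[\S 3]{DGOPW}, and the first is close to \cite[Proposition 1.10]{DF23}. Bounding coordinates by maximizing a determinant, as in Lemma \ref{exchange}, is the familiar idea behind Auerbach's lemma. The quotients in Section \ref{sec:series} appear in \cite[\S 6.1]{DF23} and \cite[\S 4]{CM24}, and the constructions of $E_6,E_7,E_8$ in Lemma \ref{models} are standard gluings of lattices \cite[Chapter 4]{CS99}.

\section{Basic properties}

\begin{Definition}[{\cite[Definition 1.1]{DF23}}]\label{def:GRS}
A \emph{generalized root system} (GRS) is a non-empty finite spanning subset $R$ of a euclidean space $V$ such that, for $\alpha,\beta\in R$, we have $\alpha+\beta\in R$ if $(\alpha,\beta)<0$, we have $\alpha-\beta\in R$ if $(\alpha,\beta)>0$, and both or neither of $\alpha\pm\beta$ lie in $R$ if $(\alpha,\beta)=0$. Its elements are the \emph{roots} and its \emph{rank} is $\dim V$.
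\end{Definition}

The axioms give $0\in R=-R$. For every subgroup $L$ of $V$, the set $R\cap L$ is a GRS in its span. We will often use the axioms in the following form:
\begin{equation}\label{rule}
\text{if $\alpha-\beta\notin R$, then $(\alpha,\beta)\le0$, and $\alpha+\beta\in R$ exactly when $(\alpha,\beta)<0$.}
\end{equation}

\begin{Definition}
The \emph{components} of $R$ are the connected components of $R\setminus\{0\}$ under the relation of non-orthogonality, each with $0$ added. If there is just one, $R$ is \emph{irreducible}. Two GRSs are \emph{equivalent} if a linear isomorphism carries one onto the other. A \emph{quotient} of a classic root system $\Delta\subseteq E$ (as in \cite[\S 9.2]{Hu72}) is the image of $\Delta\cup\{0\}$ in $E/Y\cong Y^\perp$, where $Y$ is spanned by elements of $\Delta$.
\end{Definition}

A \emph{path} is a sequence of roots, and its \emph{steps} are the differences of consecutive terms.

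\begin{Lemma}\label{sums}
Let $R$ be a GRS.
\begin{enumerate}
\item If $\gamma,\gamma',\alpha_1,\dots,\alpha_k\in R$ and $\gamma'-\gamma=\sum\alpha_i$, then there is a path from $\gamma$ to $\gamma'$ whose steps form a subfamily of the $\alpha_i$.
\item If $\alpha,\beta,\gamma,\alpha+\beta+\gamma\in R$ and $\alpha+\beta\ne0$, then $\alpha+\gamma\in R$ or $\beta+\gamma\in R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $\gamma\neq\gamma'$, then $(\gamma'-\gamma,\alpha_i)>0$ for some $i$. So $\gamma'-\alpha_i$ or $\gamma+\alpha_i$ is a root, and induction on $k$ applies.

(2) Put $\delta=-\alpha-\beta-\gamma$. If the claim fails, then none of $\alpha+\gamma$, $\beta+\gamma$, $\alpha+\delta$, $\beta+\delta$ is a root. The four corresponding scalar products are then non-negative, so $|\alpha+\beta|^2=-(\alpha+\beta,\gamma+\delta)\le0$, a contradiction.
\end{proof}

Let $\xi\in V$ be orthogonal to no non-zero root, and call a root $\alpha$ positive if $(\alpha,\xi)>0$. The positive roots which are not sums of two positive roots form a \emph{base} $S$. It is a basis of $V$, every positive root is a sum of elements of $S$, and distinct elements of $S$ have non-positive scalar product (\cite[Proposition 1.6]{DF23}; the proof is that of \cite[\S 10.1]{Hu72}). If $R$ is irreducible, then $S$ is not the union of two non-empty orthogonal subsets \cite[Proposition 1.15]{DF23}.

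\begin{Lemma}\label{bases}
Let $R$ be a GRS.
\begin{enumerate}
\item Every subspace $U$ spanned by roots is spanned by a subset of some base.
\item If $R$ is irreducible and $0\ne\alpha\in R$, then for some base all coefficients of $\alpha$ are at least $1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Take $\xi$ very close to a generic vector of $U^\perp$. Then $\xi$ is smaller on the positive roots in $U$ than on all other positive roots, so the former are sums of elements of $S\cap U$.

(2) Take $\xi$ very close to $\alpha$. Then $\alpha$ is positive and $(\alpha,\sigma)\ge0$ for all $\sigma\in S$. An element of $S$ outside the support of $\alpha$ is therefore orthogonal to that support, so there is no such element.
\end{proof}

For the next two lemmas, let $L$ be a subgroup of $\Z R$ generated by roots. Let $C_1,\dots,C_m$ be the components of $R_0:=R\cap L$, and let $V_a$ be the span of $C_a$. For $g\in\Z R/L$ put $R_g:=R\cap g$, and let $M_a(g)$ be the orthogonal projection of $R_g$ to $V_a$. Assume that $g\neq0$ and $R_g\ne\emptyset$.

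\begin{Lemma}\label{cosets}
The following hold.
\begin{enumerate}
\item $R_g=f+M_1(g)+\dots+M_m(g)$ for some $f\perp L$, and $M_a(g)$ is connected by steps in $C_a$.
\item If $M_a(g)\ne\{0\}$, then every element of $C_a$ is a difference of two elements of $M_a(g)$.
\item If $j\ge1$ is smaller than the order of $g$, then $R_{jg}\subseteq R_{(j-1)g}+R_g$. If that order is finite, then also $R_{jg}\neq\emptyset$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By Lemma \ref{sums}(1), any two elements of $R_g$ are joined by a path with non-zero steps in $R_0$. Consecutive steps from different components do not add up to a root, so by Lemma \ref{sums}(2) they can be interchanged. Moving the steps in $C_a$ to the front proves both claims.

(2) By the axioms, a root in $C_a$ is either orthogonal to $M_a(g)$ or a difference of two of its elements. Roots of the first kind are orthogonal to roots of the second kind, so all non-zero roots of $C_a$ are of the same kind.

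(3) Fix $\beta\in R_g$. A root $\gamma\in R_{jg}$ is the sum of $j\beta$ and elements of $R_0$. Lemma \ref{sums}(1) gives a path from $0$ to $\gamma$, which must use all $j$ steps $\beta$. After the last of them it is in $R_{(j-1)g}+R_g$, and by Lemma \ref{sums}(2) it stays there. If $g$ has finite order, the path for $\gamma=-\beta$ meets every $R_{jg}$.
\end{proof}

\begin{Lemma}\label{simplex}
Suppose that $M=M_a(g)\ne\{0\}$ and that, for every base of $C_a$, all differences of elements of $M$ have coefficients in $\{0,\pm1\}$. Then $M$ consists of affinely independent vectors $u_1,\dots,u_k$, and $C_a=M-M$. For distinct indices $i,j,l$ we have $(u_i,u_i-u_j)>0$ and $(u_l,u_i-u_j)=0$.
\end{Lemma}

\begin{proof}
We have $C_a\subseteq M-M$ by Lemma \ref{cosets}(2). If the inclusion is proper, then by connectedness there are $u,\,u+\alpha,\,u+\alpha+\alpha'\in M$ with $\alpha,\alpha'\in C_a$ and $\alpha+\alpha'\notin R$. Lemma \ref{sums}(2) gives $u+\alpha'\in M$. So both $\alpha\pm\alpha'$ lie in $M-M$. In a base where all coefficients of $\alpha$ are at least $1$, this forces $\alpha'=0$, a contradiction.

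Number $M$ by increasing scalar product with a generic $\xi$. The positive roots $u_{i+1}-u_i$ have a sum with coefficients at most $1$. They therefore have disjoint supports and are linearly independent. The last assertion follows from the axioms, since $u_i-(u_i-u_j)$ lies in $M$, whereas $u_i+(u_i-u_j)$ and $u_l\pm(u_i-u_j)$ do not.
\end{proof}

\section{Cyclic gradings}\label{sec:gradings}

From now on $R$ is an irreducible GRS of rank $r\geq 2$. For a subspace $U$ spanned by roots we write $Q_U:=\Z(R\cap U)$. This is a lattice in $U$, generated by any base of $R\cap U$.

\begin{Definition}
A \emph{frame} $(B,\beta)$ consists of a linearly independent set $B$ of roots, spanning a subspace $U$, and a root $\beta\in U$ with $\Z B+\Z\beta=Q_U$. Its \emph{order} is the order of $\beta$ modulo $\Z B$. The \emph{index} $n$ of $R$ is the largest order of a frame.
\end{Definition}

Let $H\subset H'$ be subspaces spanned by roots, with $\dim H'=\dim H+1$. By Lemma \ref{bases}(1) there is a root $\gamma$ with $Q_{H'}=Q_H\oplus\Z\gamma$. We call the coefficient of $\gamma$ in a root of $H'$ its \emph{level}.

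\begin{Lemma}\label{exchange}
All levels lie in $[-n,n]$. If $(B,\beta)$ is a frame of order $n$, then the coefficients of $\beta$ with respect to $B$ lie in $[-1,1]$.
\end{Lemma}

\begin{proof}
If $\gamma'$ has level $l\ne0$ and $S$ is a base of $R\cap H$, then $(S\cup\{\gamma'\},\gamma)$ is a frame of order $|l|$. If $\beta$ has coefficient $c\ne0$ at $\alpha\in B$, then exchanging $\alpha$ and $\beta$ gives a frame of order $|c|n$.
\end{proof}

Suppose that $n\ge2$. Fix a frame $(B,\beta)$ of order $n$ with $|B|$ minimal, let $U$ be the span of $B$, and apply the notation of Lemma \ref{cosets} to $L=\Z B$. We write $R_c:=R\cap(c\beta+L)$ and $M_{a,c}:=M_a(c\beta+L)$. By Lemma \ref{cosets}, each $R_c$ is non-empty and
\[
R_c=M_{1,c}\times\dots\times M_{m,c}\qquad(0<c<n).
\]
We may replace $\beta$ by any element of $R_c$ with $c$ prime to $n$. We call the indices $a=1,\dots,m$ the \emph{arms}, and we omit $a$ from the notation when only one arm is being discussed.

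\begin{Proposition}\label{star}
No element of $R_1$ has an integral coefficient with respect to a base of $R_0$. For each arm, $M_1=\{u_1,\dots,u_k\}$ is affinely independent, $k\ge2$, and $C=M_1-M_1$. There are positive integers $d_1,\dots,d_k$ with sum $n$ and a real number $t>0$ such that
\begin{equation}\label{gram}
\sum_i d_iu_i=0,\qquad (u_i,u_j)=t\Big(\frac{\delta_{ij}}{d_i}-\frac1n\Big).
\end{equation}
\end{Proposition}

\begin{proof}
Let $S$ be a base of $R_0$. Suppose that the coefficient at $\alpha\in S$ is integral for one element of $R_1$, and hence for all. By Lemma \ref{cosets}(3), $-\beta$ is a sum of elements of $R_1$, so this coefficient takes both a non-negative and a non-positive value on $R_1$. Along a path with steps in $\pm S$ we find $\beta'\in R_1$ for which it is $0$. Then $(S\setminus\{\alpha\},\beta')$ is a frame of order $n$, contrary to minimality.

By Lemma \ref{exchange}, all coefficients of elements of $R_1$ now lie in the open interval $(-1,1)$, and none is $0$. So Lemma \ref{simplex} applies to each arm. Define real numbers $d_i$ by $\sum d_i=n$ and $\sum d_iu_i=0$. They are integers because $\sum_i d_i(u_j-u_i)=nu_j\in\Z C$ for all $j$. By Lemma \ref{simplex}, the products $(u_i,u_j)$ with $i\ne j$ have a common value $-t/n$, and $z_i:=|u_i|^2+t/n$ is positive. Pairing $\sum d_ju_j=0$ with $u_i$ gives $d_iz_i=t$. So all $d_i$ have the sign of $t$, which must be positive.
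\end{proof}

\begin{Lemma}\label{few}
If $n=2$, then $m\le4$. If $n=3$, then $m\le3$.
\end{Lemma}

\begin{proof}
Assume $m\geq3$ and $t_1\le\dots\le t_m$. In each arm some $d_i$ equals $1$. Take $\gamma,\gamma'\in R_1$ which differ in the first two arms and which share a component $u_i$ with $d_i=1$ in every other arm. Then $\gamma-\gamma'\notin R$, so
$0\ge n(\gamma,\gamma')=(n-1)(t_3+\dots+t_m)-t_1-t_2$.
Hence $(n-1)(m-2)\le2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof:main}
The cases $n=1$ and $n=2$ are Propositions \ref{index1} and \ref{index2}. Let $n\ge3$. By Lemma \ref{outside}, every root lies in $U\cup U^\perp$, so $U=V$ by irreducibility. Proposition \ref{sporadic} now completes the proof. \qed

\section{The classical series}\label{sec:series}

\subsection{Index one}

\begin{Proposition}\label{index1}
If $n=1$, then $R$ is equivalent to $A_r\cup\{0\}$.
\end{Proposition}

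\begin{proof}
Start with the line through a non-zero root, and repeatedly adjoin a root which neither lies in the current subspace nor is orthogonal to it. This produces a hyperplane $H$ spanned by roots such that $R\cap H$ is irreducible. Let $\Gamma$ be the set of roots of level $1$. By Lemma \ref{exchange}, $R=(R\cap H)\cup\pm\Gamma$, so $\Gamma$ is not orthogonal to $H$.

For a base $S$ of $R\cap H$ and $\gamma,\gamma'\in\Gamma$, the pair $(S\cup\{\gamma\},\gamma')$ is a frame of order $1=n$. So $\gamma'-\gamma$ has coefficients in $\{0,\pm1\}$. By Lemma \ref{simplex} with $L=Q_H$, the set $\Gamma$ is affinely independent and $\Gamma-\Gamma=R\cap H$. Thus $R$ is the set of differences of the affinely independent set $\Gamma\cup\{0\}$.
\end{proof}

\subsection{Index two}
If $n=2$, then every arm has $d=(1,1)$, so $C_a=\{0,\pm\alpha_a\}$ and $M_{a,1}=\{\pm\alpha_a/2\}$. For $I\subseteq\{1,\dots,m\}$, with complement $I'$, we then put
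\[
X_I:=\Big\{\tfrac12\sum_{a\in I}\pm\alpha_a\Big\},\qquad X_\emptyset:=\{0\}.
\]
For any $n\ge 2$, let $F$ be the set of projections to $U^\perp$ of the roots outside $U\cup U^\perp$.

\begin{Lemma}\label{outside}
Let $n\ge2$ and $f\in F$. Then $n=2$ and $F\cap\R f=\{\pm f\}$. Moreover, the set $X(f):=\{x\in U\mid f+x\in R\}$ equals $X_I\cup X_{I'}$ for some $I$ with $|I|,|I'|\le2$.
\end{Lemma}

\begin{proof}
Consider levels for $U\subset U+\R f$. By Lemma \ref{cosets}(3), every root of positive level is a sum of roots of level $1$. So some root $\gamma$ of level $1$ is not orthogonal to $U$. Put $\Gamma_c:=R\cap(\gamma+c\beta+L)$. We make two observations.

First, a root which is not orthogonal to $U$ has positive scalar product with some element of $R_1$ and negative scalar product with another, by \eqref{gram}. So if $\Gamma_c\not\perp U$, then $\Gamma_{c-1}$ and $\Gamma_{c+1}$ are non-empty.

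Second, let $S$ be a base of $R_0$, $\gamma'\in\Gamma_c$ and $\gamma''\in\Gamma_{c+1}$. Then $(S\cup\{\gamma'\},\gamma'')$ is a frame of order $n$. The coefficients of $\gamma''-\gamma'\in\beta+L$ are not integers, so they lie in the open interval $(-1,1)$. By Lemma \ref{cosets}(2), at least one of $\Gamma_c,\Gamma_{c+1}$ is therefore orthogonal to any given $V_a$.

Fix an arm $a$. The sets $\Gamma_0,\Gamma_1$ are non-empty, and their projections to $V_a$ differ by $u_1\notin\Z C_a$ modulo $\Z C_a$. So $\Gamma_c\not\perp V_a$ for $c=0$ or $c=1$. Then $\Gamma_{c-1}$ and $\Gamma_{c+1}$ are non-empty and orthogonal to $V_a$, whence $2u_1\in\Z C_a$. This holds for all arms, so $2\beta\in L$ and $n=2$.

For each $a$, one of $\Gamma_0,\Gamma_1$ projects to $\{0\}$ in $V_a$. By the bound on coefficients, the other projects to $\{\pm\alpha_a/2\}$. Hence $\Gamma_0=f'+X_I$ and $\Gamma_1=f'+X_{I'}$ for some $I$ and some $f'\in\R f$.

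Suppose $|I|\ge3$, and choose $a\in I$ with $\alpha_a$ shortest. Take elements of $\Gamma_0$ and $R_1$ whose signs differ at $a$ and agree on the rest of $I$. Their scalar product is positive, so their difference lies in $\Gamma_1$. But it is not orthogonal to $V_a$. Thus $|I|\le2$, and likewise $|I'|\le2$.

Finally, all levels are at most $2$. If a root of level $2$ is not orthogonal to $U$, then after adding an element of $R_1$ if necessary we obtain a root $\gamma'\in2\gamma+\beta+L$. This gives a frame $(S\cup\{\gamma'\},\gamma)$ of order $4$, which is impossible. Hence $F\cap\R f=\{\pm f'\}$.
\end{proof}

\begin{Proposition}\label{index2}
If $n=2$, then $R$ is equivalent to a quotient of a root system of type $B$ or $D$.
\end{Proposition}

\begin{proof}
Suppose that $f_1+f_2+f_3=0$ with $f_i\in F$. By Lemma \ref{outside}, $f_1$ and $f_2$ are linearly independent, and there are roots $\gamma_i\in f_i+U$ with coefficient $\frac12$ at $\alpha_1$. Modulo the span $H$ of $\gamma_1,\gamma_2,\alpha_2,\dots,\alpha_m$ we have $\gamma_3\equiv3\beta'$, where $\beta'=\frac12\sum\alpha_a\in R\setminus H$. So some root has level at least $3$, contrary to Lemma \ref{exchange}.

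Now let $f\ne\pm f'$ be elements of $F$. We have just seen that $f\pm f'\notin F$. Let $x\in X(f)$ and $x'\in X(f')$ with $x\neq\pm x'$; such pairs exist because $|X(f)|\ge3$. None of the four vectors $(f+x)\pm(f'\pm x')$ is a root, so $(f,f')\pm(x,x')=0$. Thus $f\perp f'$, and $x\perp x'$ for all such pairs. As $X(f)$ and $X(f')$ both span $U$, they have the same non-zero elements, and so they coincide.

Hence $X:=X(f)=X_I\cup X_{I'}$ does not depend on $f$. If $F$ is empty, we define $X$ by choosing any $I$ with $|I|,|I'|\le2$, as Lemma \ref{few} allows. In either case $X\setminus\{0\}=\{\pm b_1,\dots,\pm b_m\}$ for a basis $b_1,\dots,b_m$ of $U$. The set $R\cap U=R_0\cup(X_I+X_{I'})$ consists of $0$, all $\pm b_i\pm b_j$ with $i<j\le m$, some pairs $\pm2b_i$, and, if $0\in X$, all $\pm b_i$ with $i\le m$.

Let $W$ be the span of the roots outside $U^\perp$. A root in $U^\perp$ is either orthogonal to $W$ or a difference of two roots outside $U^\perp$. By irreducibility $W=V$, so every non-zero root in $U^\perp$ is such a difference. It follows that $F=\{\pm b_{m+1},\dots,\pm b_r\}$ for an orthogonal basis of $U^\perp$, and that every root in $U^\perp$ is a difference of two elements of $F\cup\{0\}$. For $m<i<j$, all $\pm b_i\pm b_j$ are roots, because $(b_1\pm b_i,b_1\pm b_j)>0$. For $i>m$, the vector $b_i$ is a root exactly when $0\in X$. Altogether
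\[
R=\{0\}\cup\{\pm b_i\pm b_j\mid i<j\}\cup\{\pm2b_j\mid j\in J\}
\]
for some $J\subseteq\{1,\dots,r\}$, with all $\pm b_i$ added if $0\in X$. This is the quotient of $D_{r+|J|}$, respectively $B_{r+|J|}$, in which two standard basis vectors are identified for each $j\in J$.
\end{proof}

\section{Sporadic generalized root systems}

\subsection{Overview}
In this section $n\ge3$ and $U=V$. Consider one arm, and let $0<c<n$. By Lemma \ref{cosets}(3), each element of $M_c$ is $\sum x_iu_i$ for a unique vector $x\in\Z_{\ge0}^k$ with coordinate sum $c$. We identify the element with $x$, so that $M_1$ is the set of unit vectors $e_i$. From $R=-R$ and Lemma \ref{cosets}(3) we get
\begin{equation}\label{shift}
M_{n-c}=d-M_c,\qquad\text{and}\qquad M_{c+1}\subseteq M_c+M_1,\quad M_c\subseteq M_{c+1}-M_1\quad\text{if } c+1<n.
\end{equation}
By \eqref{gram}, the scalar product of $x\in M_c$ and $y\in M_{c'}$ is $t(\sum x_iy_i/d_i-cc'/n)$. Pairing $x$ with the root $u_i-u_j$ shows:
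\begin{equation}\label{move}
\text{if $x\in M_c$ and $x_i/d_i>x_j/d_j$, then $x-e_i+e_j\in M_c$.}
\end{equation}

For an integer vector $w$, let $[w]_c$ be the set of integer vectors $x$ with $0\le x\le w$ and coordinate sum $c$. Thus $M_c\subseteq[d]_c$. We say that the arm has \emph{type $p$} if $w=pd/n$ is integral and, for $1\le c\le n/2$, the sets $M_c$ and $[w]_{c\bmod p}$ represent the same vectors of $V$. Our aim is to reach one of the two situations in the next lemma.

\begin{Lemma}\label{models}
In each of the following cases, $R$ is equivalent to a quotient of $E_6$, $E_7$ or $E_8$.
\begin{enumerate}
\item The arms have types forming a subfamily of $(p_1,p_2,p_3)$, where this triple is $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$, and $n=p_1$.
\item $n=5$ and there are exactly two arms, with $d=(4,1)$ and $d=(3,2)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $z_1,\dots,z_p$ be the projections of the standard basis of $\R^p$ to the span of $A_{p-1}=\{z_i-z_j\mid i\ne j\}$. For $c\in\Z$ with residue $\bar c\in\{0,\dots,p-1\}$, let $\Lambda_p^c$ be the set of sums of $\bar c$ distinct $z_i$. These are the shortest vectors in $cz_1+\Z A_{p-1}$, and their squared length is $\bar c(p-\bar c)/p$.

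(1) The orthogonal sum of the three $A_{p_a-1}$ generates, together with $(z_1,z_1,z_1)$, an even lattice. Its vectors of squared length $2$ form the root system
\[
\Delta=A_{p_1-1}\cup A_{p_2-1}\cup A_{p_3-1}\cup\bigcup_{0<c<n}\Lambda_{p_1}^c\times\Lambda_{p_2}^c\times\Lambda_{p_3}^c,
\]
which is $E_6$, $E_7$ or $E_8$ respectively. In a factor assigned to an arm, divide the $z_i$ into blocks of sizes $w_1,\dots,w_k$. In any other factor take a single block. Factor out the roots $z_i-z_j$ within blocks. The unassigned factors collapse to $0$. In an assigned factor, the images of the blocks satisfy the same single relation as $u_1,\dots,u_k$, the set $A_{p-1}\cup\{0\}$ maps onto $C$, and $\Lambda_p^c$ maps onto $[w]_{c\bmod p}$. So the quotient agrees with $R$ in degrees $0\le c\le n/2$, and by negation in all degrees.

(2) All non-zero degrees are prime to $5$. By Proposition \ref{star}, in suitable coordinates $R$ consists of $0$, $(\pm1,0)$, $(0,\pm1)$ and the non-zero points of $\Z^2+\Z(\frac15,\frac25)$ in the open square $(-1,1)^2$. The same set is obtained from $E_8=A_4\cup A_4\cup\bigcup_{0<c<5}\Lambda_5^c\times\Lambda_5^{2c}$ by taking blocks of sizes $4$ and $1$ in both factors.
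\end{proof}

For each arm let $q:=n/\gcd(d_1,\dots,d_k)$ be the order of $u_1$ modulo $\Z C$, and put $\bar d:=qd/n$. The entries of $\bar d$ are coprime and have sum $q$. The number $q$ does not depend on the choice of $\beta$, and $n$ is the least common multiple of the $q_a$. By listing partitions we see that if $q\le6$, then $\bar d$ has an entry $1$ or is $(3,2)$ up to order.

\begin{Lemma}\label{orders}
Fix an arm.
\begin{enumerate}
\item If $k\ge3$, then $q\in\{3,4,6\}$.
\item We can choose $\beta$ so that $\bar d$ has an entry $1$.
\item If $d$ has an entry $1$, then the arm has type $n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $c$ be prime to $n$. Proposition \ref{star} applies to $M_c$ as well, so $M_c$ is a simplex with difference set $C$. Two distinct non-zero roots $u_i-u_j$ and $u_{i'}-u_{j'}$ differ by a root only if $i=i'$ or $j=j'$. It follows that $M_c=v\pm M_1$ for some $v$. Since $k\ge3$, the orthogonality relations in Lemma \ref{simplex} give $v\perp C$, so $v=0$. Hence $c\equiv\pm1\pmod q$. Thus $\pm1$ are the only units modulo $q$, and $q\ge k\ge3$.

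(2) For $k\ge3$ this follows from (1). For $k=2$, choose $c$ prime to $n$ with $cu_1\equiv(u_1-u_2)/q$ modulo $\Z C$, and take $\beta$ from $R_c$.

(3) Let $d_j=1$. By \eqref{move} we can move a unit from any $i$ with $x_i>0$ to $j$ when $x_j=0$, and from $j$ to any $i$ with $x_i<d_i$ when $x_j=1$. These moves connect all of $[d]_c$, so $M_c=[d]_c$.
\end{proof}

If $n=3$, there are at most three arms by Lemma \ref{few}, all of type $3$ by Lemma \ref{orders}(3), and Lemma \ref{models} applies. \emph{From now on $n\ge4$.}

Two elements of $R_1$ which differ in every arm have negative scalar product. Hence in each arm
\[
e_i+e_j\in M_2\qquad(i\ne j).
\]
Call an arm \emph{thin} if $R_2\perp V_a$, and \emph{thick} otherwise. By Lemma \ref{cosets}(3), a thin arm is orthogonal to all $R_{2j}$ with $2j\not\equiv0\pmod n$. In particular, thinness does not depend on $\beta$. By Lemma \ref{cosets}(2) and \eqref{shift}, a thin arm has
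\[
\bar d=(1,1),\qquad M_2=\{(1,1)\},\qquad M_3=\{(2,1),(1,2)\},
\]
so it has type $2$ if $n\le6$. In a thick arm $|M_2|\ge2$, so $k\ge3$ or some $2e_i$ lies in $M_2$. In both cases some element of $M_2$ has a zero coordinate.

We say that an arm has a \emph{gap} if $2e_i\notin M_2$ but $2e_i+e_j\in M_3$ for some $i\ne j$.

\begin{Lemma}\label{gap}
At most one arm has a gap. In particular, at most one arm is thin, and at least one is thick.
\end{Lemma}

\begin{proof}
Suppose that two arms have gaps, given by $(i,j)$ and $(i',j')$. Take a root in $R_3$ with components $2e_i+e_j$ and $2e_{i'}+e_{j'}$ in these arms. Write it as $\gamma_1+\gamma_2+\gamma_3$ with $\gamma_1,\gamma_2,\gamma_3\in R_1$, where the summands have components $(e_i,e_{i'})$, $(e_i,e_{j'})$, $(e_j,e_{i'})$ in the two arms. Neither $\gamma_1+\gamma_2$ nor $\gamma_1+\gamma_3$ is a root, and $\gamma_2+\gamma_3\ne0$. This contradicts Lemma \ref{sums}(2).

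Thin arms have gaps. If all arms were thin, we would have $n=2$.
\end{proof}

\subsection{Two thick arms}
Suppose that the arms $1$ and $2$ are thick, and scale the scalar product so that $t_1+t_2=n/2$. For $a=1,2$ define real \emph{weights} $w_{a,i}:=d_{a,i}/t_a$, with sum $p_a:=n/t_a$. Then
\begin{equation}\label{half}
\frac1{p_1}+\frac1{p_2}=\frac12 .
\end{equation}
If $\gamma\in R_c$ and $\gamma'\in R_{c'}$ have components $x_a$ and $y_a$, then
\begin{equation}\label{product}
(\gamma,\gamma')=\sum_{a=1,2}\sum_i\frac{x_{a,i}\,y_{a,i}}{w_{a,i}}-\frac{cc'}2+\rho,
\end{equation}
where $\rho$ is the contribution of the remaining arms.

\begin{Lemma}\label{weights}
There is no third thick arm. In each of the arms $1$ and $2$, all weights are at least $1$, we have $2e_i\in M_2$ exactly when $w_i\ge2$, and
\[
M_3=\{x+e_i\mid x\in M_2,\ x_i<w_i\}.
\]
Consequently $3\le p_a\le6$, and the arm has a gap exactly when it has a weight strictly between $1$ and $2$.
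\end{Lemma}

\begin{proof}
In arm $1$, fix $x\in M_2$ and an index $i$. Choose $\gamma\in R_2$ and $\gamma'\in R_1$ with components $x$ and $e_i$ in arm $1$, and with components $y$ and $e_l$ in arm $2$, where $y_l=0$. Then
\[
\gamma-\gamma'\notin R,\qquad(\gamma,\gamma')=x_i/w_i-1+\rho .
\]
If there is no third thick arm, then $\rho=0$. Otherwise we can give $\rho$ either sign. By \eqref{rule}, we have $x_i\le w_i$, with strict inequality if there is a third thick arm, and $x+e_i\in M_3$ whenever $x_i<w_i$. The same holds for arm $2$.

Suppose that three arms are thick. Then $M_3=M_2+M_1$ in each of them. Two of them have no gap, and we may take these as the arms $1$ and $2$. In both, $M_2$ contains every $2e_i$. So all weights exceed $2$ and $p_1,p_2>4$, contrary to \eqref{half}.

Thus $\rho=0$. If $x_i=w_i$, then $\gamma+\gamma'\notin R$ by \eqref{rule}. Its components in the other arms do lie in the sets $M_{a,3}$, so $x+e_i\notin M_3$. With \eqref{shift} this gives the formula for $M_3$.

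The inequality $x_i\le w_i$ shows that $w_i\ge1$, and that $w_i\ge2$ if $2e_i\in M_2$. Conversely, let $w_i\ge2$. Take two elements of $R_1$ with component $e_i$ in this arm which differ in every other arm. Their scalar product is at most $1/w_i-1/2\le0$. It vanishes only if $m=2$, in which case their difference is a root. In both cases their sum is a root, so $2e_i\in M_2$.

Thickness now gives $p_a\ge3$, and then $p_a\le6$ by \eqref{half}. The criterion for a gap follows from the descriptions of $M_2$ and $M_3$.
\end{proof}

\begin{Proposition}\label{twothick}
If there are two thick arms, then Lemma \ref{models} applies for a suitable $\beta$.
\end{Proposition}

\begin{proof}
Write $w_a=\lambda_a\bar d_a$, so that $p_a=\lambda_aq_a$. Let $q_1\ge q_2$, and choose $\beta$ so that $\bar d_1$ has an entry $1$. Then $\lambda_1\ge1$, so $q_2\le q_1\le p_1\le6$.

Suppose that $\bar d_2=(3,2)$. Then $p_1\ge q_1\ge5$. Thickness gives $3\lambda_2\ge2$, that is, $p_2\ge10/3$. By \eqref{half} equality holds throughout, so $q_1=5$ and $w_2=(2,\frac43)$. Arm $2$ has a gap, so there is no thin arm. Hence $n=5$, and we are in case (2) of Lemma \ref{models}.

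We may now assume that both $\bar d_a$ have an entry $1$, and we drop the condition $q_1\ge q_2$. So $\lambda_a\ge1$, and arm $a$ has a gap exactly when $1<\lambda_a<2$.

\emph{Neither arm has a gap.} Suppose that $1<\lambda_2<2$. By Lemma \ref{gap}, there is no thin arm, and $\lambda_1=1$ or $\lambda_1\ge2$. Thickness gives $q_2\ge3$, so $p_2>3$ and $p_1<6$. Hence either $\lambda_1=1$ and $p_1\in\{3,4,5\}$, or $w_1=(\lambda_1,\lambda_1)$ and $p_1\ge4$. In each case we exhibit roots with positive scalar product whose difference is not a root.

Let $p_1=3$. Then $M_{1,3}=\{w_1\}$. Also $p_2=6$, so $q_2\in\{4,5\}$ and $n\ge12$. Let $w_{2,j}=\lambda_2$. Some element of $M_{2,3}$ has $j$-th coordinate $2$, so by \eqref{shift} there is $\gamma\in R_4$ whose second component has $j$-th coordinate at least $2$. Its first component has the form $w_1+e_i$. Let $\gamma'\in R_1$ have components $e_l$ and $e_j$, with $l\ne i$. Then $\gamma-\gamma'\notin R$, but \eqref{product} gives $(\gamma,\gamma')\ge1+2/\lambda_2-2>0$.

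Let $p_1\ge4$. Then $p_2\le4$, so $q_2=3$. In each arm we choose $x\in M_2$ and $y\in M_3$, and we put $s=\sum x_iy_i/w_i$.
\begin{itemize}
\item In arm $2$ take $x=(2,0)$, $y=(3,0)$ if $\bar d_2=(2,1)$, and $x=(1,1,0)$, $y=(2,1,0)$ if $\bar d_2=(1,1,1)$. Then $s=3/\lambda_2=9/p_2$.
\item If $w_1=(\lambda_1,\lambda_1)$, take $x=(2,0)$, $y=(1,2)$ in arm $1$. Then $s=4/p_1$.
\item If $\lambda_1=1$, let $w_{1,j}=1$ and take $y\in[w_1]_3$ with $y_j=0$. Some $i$ satisfies $y_i/w_{1,i}\ge3/(p_1-1)$. Take $x=e_i+e_j$. Then $s\ge3/(p_1-1)$.
\end{itemize}
In arm $1$ we have $x\not\le y$, so the resulting roots in $R_2$ and $R_3$ do not differ by a root. But by \eqref{product} and \eqref{half} their scalar product exceeds $3/p_1+9/p_2-3=3/2-6/p_1\ge0$. This proves the claim.

So each $\lambda_a$ is $1$ or at least $2$. Number the arms so that $p_2\le4\le p_1$. Then $\lambda_2=1$ or $\lambda_2=q_2=2$, so $p_2$ is an integer and $(p_1,p_2)$ is $(6,3)$ or $(4,4)$. As $p_1/q_1$ is $1$ or at least $2$, the number $q_1$ divides $p_1$. Thus all weights are integers and every $q_a$ divides $p_1$, which forces $n=p_1$. By Lemma \ref{weights} the two arms have types $p_1$ and $p_2$. There is at most one further arm, and it has type $2$.
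\end{proof}

\subsection{One thick arm}

\begin{Proposition}\label{onethick}
If there is exactly one thick arm, then Lemma \ref{models} applies for a suitable $\beta$.
\end{Proposition}

\begin{proof}
Let $k,q,d,C,M_c$ refer to the thick arm, and choose $\beta$ so that $\bar d$ has an entry $1$. If there is no other arm, then $k=r+1\ge3$. By Lemma \ref{orders}, $n=q\in\{4,6\}$ and the arm has type $n$. So assume that there is also a thin arm. Then $n=\operatorname{lcm}(q,2)$ and $q\ge3$.

We claim that $q\in\{3,4,6\}$. By Lemma \ref{orders} we may assume $k=2$ and $\bar d=(q-1,1)$. Use the vectors $u_1$ of the two arms as an orthogonal basis of $V$, so that
\[
R_0=\{0,(\pm q,0),(0,\pm2)\},\qquad R_1=\{1,1-q\}\times\{\pm1\}.
\]
Roots of non-zero even degree lie on the first axis. By \eqref{shift}, roots of odd degree have second coordinate $\pm1$, and both signs occur together. So $(0,2)$ is the only root with second coordinate $2$. By \eqref{move}, $(2,0)$ is a root. Subtracting it repeatedly from $(q,0)$ shows that $(\varepsilon,0)$ is a root, where $\varepsilon=\gcd(2,q)$.

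Let $h\ge q-1$ be maximal with $(h,1)\in R$, and suppose that $h>2\varepsilon+1$. Subtracting $(\varepsilon,0)$ from $(h,-1)$ gives roots $(h-j\varepsilon,-1)$ for $j=1,2$. At least one of them is not orthogonal to $(h,1)$. The difference $(j\varepsilon,2)$ is not a root, so the sum $(2h-j\varepsilon,0)$ is one. Subtracting $(1,-1)$ gives the root $(2h-j\varepsilon-1,1)$, contrary to the choice of $h$. Hence $q\le2\varepsilon+2$, which proves the claim.

If $q\in\{4,6\}$, then $n=q$ and the thick arm has type $n$ by Lemma \ref{orders}(3). There remains $q=3$, where $n=6$ and $d$ is $(4,2)$ or $(2,2,2)$. As subsets of $V$, we have $M_3=-M_3\subseteq[d]_3=C$.

If $M_3=\{0\}$, then $M_2\subseteq-M_1=[\bar d]_2$ by \eqref{shift}. Equality holds by Lemma \ref{cosets}(2), so the arm has type $3$. Otherwise $M_3$ contains a non-zero root $\alpha$ of $C$, which is of type $A_1$ or $A_2$. It then also contains $\pm(\alpha-\alpha')$ for all $\alpha'\in C$ with $(\alpha,\alpha')>0$, and hence $M_3=[d]_3$. The thick arm has no gap, because the thin arm has one. So $M_2$ contains every $2e_i$, and the arm has type $6$.
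\end{proof}

\subsection{Conclusion}

\begin{Proposition}\label{sporadic}
If $n\ge3$ and $U=V$, then $R$ is equivalent to a quotient of $E_6$, $E_7$ or $E_8$.
\end{Proposition}

\begin{proof}
The case $n=3$ was settled after Lemma \ref{orders}. For $n\ge4$ there are one or two thick arms by Lemmas \ref{gap} and \ref{weights}. Now apply Proposition \ref{twothick} or \ref{onethick}, followed by Lemma \ref{models}.
\end{proof}

\end{document}
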